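\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\hW}{\widehat W}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\gr}{gr}
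\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}

\title{Dunkl--Opdam subalgebras of symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which irreducible symplectic reflection groups admit an
analogue of the Dunkl--Opdam subalgebra of the cyclotomic Cherednik
algebra. For every value of the parameter, they are exactly the groups
that normalize a maximal torus of the symplectic group. For wreath
products of binary dihedral groups, we obtain a presentation adapted to
this subalgebra and a graded description of the weight modules. For the
groups that normalize no maximal torus, the spherical algebra is not a
Galois order, and so not a quantized Coulomb branch. This applies to the
Kleinian groups of type $E$ and to all exceptional complex reflection groups.
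\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the symplectic reflection algebra $\sH=\sH_{1,c}$ of a
finite group $G\subset Sp(V)$, where $V\cong\C^{2n}$, and its spherical
subalgebra $A=e\sH e$. For $G=G(\ell,1,n)$, Webster \cite{Web} gave a
presentation of $\sH$ built around the commuting elements of Dunkl and Opdam
\cite{DO}. He used it to describe the weight modules by weighted KLR algebras
and to identify $A$ with a quantized Coulomb branch; see also \cite{KN,BEF}.
Our aim is to find the exact range of groups for which such a subalgebra exists.

The closest earlier results are two extensions of this work. LePage and
Webster \cite{LW} treated $G(\ell,p,n)$, showed that $A$ is then a principal
Galois order, and asked about the exceptional complex reflection groups.
Hartwig \cite{HarD}, using an embedding of Boddington, showed that $A$ is a
principal Galois order when $n=1$ and $G$ is binary dihedral, and asked about
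type $E$. The following definition records what these examples share.

\begin{definition}\label{def:DO}
Let $M$ be a lattice of rank $n$, let $\ft=\C\otimes M$, and let
$W\subset GL(M)$ be finite. A {\bf Dunkl--Opdam subalgebra} of $A$ is a
maximal commutative subalgebra $\Gamma\cong\C[\ft]^W$ with the following
property. For each $a\in A$ there is a finite set $S\subset M$ such that,
for $\gamma_i,\gamma_i'\in\Gamma$,
\[
\sum_i\gamma_i(x)\gamma_i'(x+\la)=0\ \text{ for all }x\in\ft,\ \la\in S
\quad\Longrightarrow\quad \sum_i\gamma_i\,a\,\gamma_i'=0 .
\]
\end{definition}

No compatibility with the filtration of $A$ is required. Call $G$
{\bf monomial} if it normalizes a maximal torus of $Sp(V)$, that is, if it
permutes the lines spanned by some symplectic basis. Call $G$
{\bf irreducible} if it preserves no proper nonzero symplectic subspace.

\begin{itheorem}\label{thA}
Let $G$ be an irreducible group generated by symplectic reflections, and let
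$c$ be arbitrary. Then $A$ has a Dunkl--Opdam subalgebra if and only if $G$ is
monomial. If $G$ is not monomial, then $A$ is not a Galois order over any
finitely generated subalgebra, and is not isomorphic to a quantized Coulomb branch.
\end{itheorem}

This answers Hartwig's question negatively. It also shows that the Galois
order and Coulomb branch structures discussed in \cite{LW} exist for none of
the 34 exceptional groups (Corollary \ref{cor:list}). The existence statement
holds for every finite monomial group. We do not settle the converse for
reducible groups.

In Section \ref{sec:pres}, we construct Dunkl--Opdam elements for all monomial
groups. For wreath products of binary dihedral groups, where $\sH$ is not a
Cherednik algebra, we give a presentation and a polynomial representation, and
extend Hartwig's theorem to all $n$. In Section \ref{sec:KLR}, we prove the
analogue of Webster's equivalence of categories for these wreath products.

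The remaining sections prove the converse. Passing to leading terms loses too
much, since the symbol of a semisimple element can be nilpotent, as for
$xy+x^3$ in the Weyl algebra. In Section \ref{sec:p}, we instead use centers in
characteristic $p$ to produce an integrable system on $V/G$ with toric generic
fiber. This follows the method introduced for Weyl algebras in \cite{Tsu,BKK}.
In Section \ref{sec:class}, we show that such a system forces $G$ to be
monomial; the proof does not use the classification of reflection groups. In
Section \ref{sec:Galois}, we show that every Galois order structure on $A$
satisfies Definition \ref{def:DO}.

\section{An alternate presentation}\label{sec:pres}

Recall that $\sH$ is the quotient of $TV\rtimes G$ by the relations
\[
[v,w]=\omega(v,w)+\sum_s c_s\,\omega_s(v,w)\,s\qquad(v,w\in V).
\]
Here $s$ runs over the symplectic reflections in $G$, the function $c$ is
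conjugation invariant, and $\omega_s$ is $\omega$ composed with the projection
to $\operatorname{im}(1-s)$ along $\ker(1-s)$. Let $e$ be the averaging
idempotent of $G$. By \cite{EG}, we have $\gr\sH=SV\rtimes G$, and
$\gr A=\C[V]^G$ with its standard Poisson bracket. In particular, $A$ is a
Noetherian domain with center $\C$.

\subsection{Monomial groups}
Suppose that $G$ permutes the lines of a basis $x_i,y_i$ with
$\omega(x_i,y_j)=\delta_{ij}$, and let $V_i=\langle x_i,y_i\rangle$. Give
$x_i,y_i$ the weights $\ep_i,-\ep_i$. Let $D\subset G$ be the diagonal
subgroup, so that $\bar G=G/D$ lies in the Weyl group of type $B_n$.

A symplectic reflection either acts on a single plane $V_i$, diagonally or
antidiagonally, or is an involution exchanging two planes and fixing the
others. Let $D_i$ be the set of diagonal reflections acting on $V_i$, and write
$s(x_i)=\zeta_sx_i$ for $s\in D_i$. For a root $\al$ of $B_n$, put
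\[
S_\al=S_{-\al}=\frac1{|\al|^2}\sum_{\bar s=s_\al}c_ss,\qquad
d_i=\sum_{s\in D_i}\frac{c_s}{\zeta_s-1}\,s .
\]
These elements commute with $D$. If $v$ is a basis vector of weight
$\la\ne\pm\ep_j$, then
\begin{align}
[x_j,y_j]&=1+\sum_{s\in D_j}c_ss+\sum_{(\al,\ep_j)=1}S_\al,\label{eq:xy}\\
[x_jy_j,v]&=S_{\la-\ep_j}\,v-v\,S_{\la+\ep_j}.\label{eq:xyv}
\end{align}
Both follow from the formula $\omega_s(w,v)=\frac12\omega(w,v-s(v))$ for an
involution $s$. For \eqref{eq:xyv}, expand the left side as
$x_j[y_j,v]+[x_j,v]y_j$. A reflection with $s(v)\in\C x_j$ contributes
$\frac12c_s\,s\cdot v$, and one with $s(v)\in\C y_j$ contributes
$-\frac12c_s\,v\cdot s$.

For a system $P$ of positive roots, define
\[
u_i^P=\frac{x_iy_i+y_ix_i}2+\frac12\sum_{s\in D_i}c_s\frac{\zeta_s+1}{\zeta_s-1}s
+\frac12\sum_{\al\in P}(\al,\ep_i)S_\al,
\qquad u^P_\xi=\sum_i\xi_iu_i^P\quad(\xi\in\C^n).
\]
The last sum in $u_i^P$ is modeled on the passage between Drinfeld's and
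Lusztig's presentations of graded Hecke algebras \cite{RS}. The definition is
compatible with rescaling the basis, permuting the planes, and replacing
$(x_i,y_i)$ by $(y_i,-x_i)$. So any given $P$ can be assumed to be the standard
system $\{\ep_i\}\cup\{\ep_i\pm\ep_j\}_{i<j}$. For this system we omit $P$, and
\eqref{eq:xy} gives
\begin{equation}\label{eq:u}
u_j=x_jy_j-\tfrac12+d_j-\sum_{i<j}S_{\ep_i-\ep_j}.
\end{equation}

\begin{lemma}\label{lem:u}
For each $P$, the elements $u^P_i$ commute with each other and with $D$. Moreover:
\begin{enumerate}
\item $g\,u^P_\xi=u^{\bar gP}_{\bar g\xi}\,g$ for $g\in G$.
\item If $\al$ is simple in $P$ and $P'=s_\al P$, then
$u^P_\xi-u^{P'}_\xi=(\al,\xi)S_\al$, and $f(u^P)=f(u^{P'})$ for every
$s_\al$-invariant polynomial $f$.
\item If $P$ is standard and $P'=s_{\ep_1}P$, then
$u^P_\xi x_1=x_1(u^{P'}_\xi-\xi_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
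Let $i<j$. Applying \eqref{eq:xyv} to $x_i$ and $y_i$ gives
$[x_jy_j,x_iy_i]=[S_{\ep_i-\ep_j},x_iy_i]$. So by \eqref{eq:u}, $u_j$ commutes
with $x_iy_i$. It also commutes with $D$, and with every reflection occurring
in $S_{\ep_h-\ep_i}$ for $h<i$. Hence it commutes with $u_i$.

Part (1) and the first half of (2) follow from the definition. By (1), the sum
of $u^P_{\al^\vee}$ and $u^{P'}_{\al^\vee}$ anticommutes with their difference
$2S_\al$. So these two elements have the same square, which proves (2).

In (3), we have $u^P_\xi-u^{P'}_\xi=\sum_{(\al,\ep_1)=1}(\al,\xi)S_\al$. For
$\xi=\ep_j$ with $j>1$, the claim is \eqref{eq:xyv} with $v=x_1$. For
$\xi=\ep_1$, both sides equal
$x_1(y_1x_1-\frac12+d_1+\sum_{s\in D_1}c_ss)$, by \eqref{eq:xy} and \eqref{eq:u}.
\end{proof}

The symbol of $u_i^P$ is $x_iy_i$. So the $u_i^P$ generate a polynomial ring
over which $\sH$ is torsion free. We put $\sU=\C[u_1,\dots,u_n]\otimes\C D\subset\sH$.

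\begin{theorem}\label{th:exist}
If $G$ is monomial, then $\Gamma=e\,\C[u]^{\bar G}$ is a Dunkl--Opdam
subalgebra of $A$, with $M=\Z^n$ and $W=\bar G$.
\end{theorem}

\begin{proof}
If $S_\al\neq0$, then $s_\al\in\bar G$. So for $\bar G$-invariant $f$, Lemma
\ref{lem:u}(2) shows that $f(u^P)$ is independent of $P$. By part (1), it
commutes with $G$. Thus $\Gamma$ is a subalgebra of $A$.

Say that $a\in\sH$ is $(P,P')$-finite if the bimodule $\C[u^P]\,a\,\C[u^{P'}]$,
tensored on the left with $\C(u)$, is a finite direct sum of copies of $\C(u)$
twisted by elements of $\Z^n\rtimes\bar G$. This property is preserved by sums,
and the product of a $(P,P')$-finite and a $(P',P'')$-finite element is
$(P,P'')$-finite. By Lemma \ref{lem:u}(2), the element $1$ is $(P,P')$-finite
for adjacent systems, and hence for all pairs. So the property does not depend
on $P,P'$. By (1) and (3), it holds for elements of $G$ and for all basis
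vectors, and so for all of $\sH$. Since $\sH$ is torsion free, restricting to
$\bar G$-invariant polynomials gives the implication in Definition \ref{def:DO}.

If $a\in A$ commutes with $\Gamma$, its symbol Poisson commutes with
$\C[x_1y_1,\dots,x_ny_n]^{\bar G}$, and hence with each $x_iy_i$. So the symbol
is a $G$-invariant polynomial in the $x_iy_i$, and lies in $\gr\Gamma$.
Induction on the degree gives $a\in\Gamma$.
\end{proof}

\subsection{Binary dihedral wreath products}\label{sec:wreath}
Let $\ell=2m$, and let $\zeta$ be a primitive $\ell$th root of unity. Let
$Q\subset SL_2$ be generated by
\[
t\colon(x,y)\mapsto(\zeta x,\zeta^{-1}y),\qquad j\colon (x,y)\mapsto(y,-x).
\]
From here through Section \ref{sec:KLR}, we take $G=Q\wr S_n$.

Put $r_i=(i,i+1)$ for $i<n$ and $r_n=j_n$. These lift the reflections $s_i$ in
the simple roots $\al_i$. The function $c$ takes a single value $2k/\ell$ on
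the reflections exchanging two planes. Let $\pi_i,\pi'\in\C D$ be the
projections to the loci $t_i=t_{i+1}$ and $t_1t_2=\zeta$, and put
$q_i=S_{\al_i}r_i\in\C D$. Then $q_i=k\pi_i$ for $i<n$. Since $c(t^aj)$ depends
only on the parity of $a$, the element $q_n$ is a function of $t_n$ supported
on $t_n=\pm1$. Finally, write $d_i=d(t_i)$. From $c(t^a)=c(t^{-a})$ we get
\begin{equation}\label{eq:d}
d(\zeta t^{-1})=-d(t).
\end{equation}

\begin{definition}
Let $\sH'$ be generated by $\C G$, commuting elements $u_1,\dots,u_n$ which
commute with $D$, and an element $\phi$, subject to
\begin{align}
r_iu_\xi-u_{s_i\xi}r_i&=(\al_i,\xi)\,q_i&&(1\le i\le n),\label{R1}\\
[\phi,u_i]=[\phi,t_i]&=[\phi,r_i]=0&&(2\le i\le n),\label{R2}\\
u_1\phi=-\phi(u_1+1),\quad t_1\phi&=\zeta\phi t_1^{-1},\label{R3}\\
\phi^2&=\big(u_1+\tfrac12-d(t_1)\big)t_1^m,\label{R4}\\
\phi r_1\phi r_1-r_1\phi r_1\phi&=k\,\pi't_2^m r_1&&(n\geq2).\label{R5}
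\end{align}
\end{definition}

\begin{theorem}\label{th:pres}
There is an isomorphism $\sH'\to\sH$ which is the identity on $G$ and the $u_i$,
and sends $\phi\mapsto x_1j_1$.
\end{theorem}

\begin{proof}
In $\sH$, relations \eqref{R1}--\eqref{R3} follow from Lemma \ref{lem:u} and
the action of $G$ on $V$. That action also gives
\begin{equation}\label{eq:phi}
\phi^2=x_1y_1t_1^m,\qquad[\phi,r_1\phi r_1]=[x_1,x_2]\,j_1j_2 .
\end{equation}
So \eqref{R4} is \eqref{eq:u}. The reflections contributing to $[x_1,x_2]$ are
$s=t_1^at_2^{a+m}r_1(j_1j_2)^{-1}$ for $a\in\Z/\ell$. They satisfy
$s(x_2)=-\zeta^{-a}y_1$, and so have coefficient $k\zeta^{-a}/\ell$. This gives
\eqref{R5}. Thus the map is well defined.

For the inverse, put $x_1=\phi j_1^{-1}\in\sH'$. This element commutes with
$Q\wr S_{n-1}$ and satisfies $t_1x_1=\zeta x_1t_1$. Since $V$ is induced from
this character of $\langle t_1\rangle\times (Q\wr S_{n-1})$, we obtain a
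homomorphism $TV\rtimes G\to\sH'$, and \eqref{eq:phi} holds in $\sH'$.

As a $G$-module, $\bigwedge^2V$ is generated by $x_1\wedge x_2$ and
$x_1\wedge y_1$, so only two commutators need checking. The first is given by
\eqref{R5}. For the second, \eqref{R4} gives $x_1y_1=u_1+\frac12-d(t_1)$.
Adding its conjugate by $j_1$ gives
\[
[x_1,y_1]=u_1+j_1u_1j_1^{-1}+1-d(t_1)-d(t_1^{-1}).
\]
By \eqref{R1}, the right side lies in $\C G$. It is the required element,
because $\sH'\to\sH$ is injective on $\C G$. So we have a map $\sH\to\sH'$
splitting the first one. It is onto by \eqref{R4} and \eqref{R1}.
\end{proof}

\subsection{The polynomial representation}
Let $\hW=\langle s_0,\dots,s_n\rangle\cong\Z^n\rtimes\bar G$ be the affine Weyl
group of type $C_n$. It acts on $\sU$: the element $s_i$ exchanges the indices
$i,i+1$ for $0<i<n$, and
\[
s_0\colon(u_1,t_1)\mapsto(-u_1-1,\zeta t_1^{-1}),\qquad
s_n\colon(u_n,t_n)\mapsto(-u_n,t_n^{-1}).
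\]
Put $\beta_0=2u_1+1$, $\beta_n=2u_n$, and $\beta_i=u_i-u_{i+1}$ otherwise.
Choose a function $\chi$ on the group $\mu_\ell$ of $\ell$th roots of unity with
$\chi(1)=1$ and $\chi(z)\chi(z^{-1})=z^m$. Put $\chi_n=\chi(t_n)$, and
$\chi_i=1$ for $i<n$. Let $\rho\in\sU$ equal $u_1+\frac12-d(t_1)$ where
$t_1^m=1$, and $1$ where $t_1^m=-1$. Write $r_0=\phi$. For $w\in\hW$, let $r_w$
be the product of the $r_i$ along a chosen reduced word for $w$.

\begin{proposition}\label{prop:poly}
The algebra $\sH$ acts faithfully on $\sU$, with $\sU$ acting by multiplication and
\[
r_0=\rho\,s_0,\qquad r_i=\chi_is_i+\frac{q_i}{\beta_i}(1-s_i)\quad(i\geq1).
\]
The elements $r_w$ form a basis of $\sH$ as a left, and as a right, $\sU$-module.
\end{proposition}

\begin{proof}
The operators $\chi_is_i$ extend the regular action of $D$ on $\C D$ to $G$.
Inducing this module to the subalgebra $\C[u]\otimes\C G\subset\sH$ gives the
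formulas for $i\ge1$. So the relations of $G$ and \eqref{R1} hold. Relations
\eqref{R2} and \eqref{R3} are clear. By \eqref{eq:d}, the right side of
\eqref{R4} is $s_0$-invariant, so it equals $\rho\,s_0(\rho)$.

For \eqref{R5}, consider the operator $\Psi=\phi s_1\phi$. It commutes with
$s_1$, $\beta_1$ and $\pi_1$, and hence with $r_1$. We have
\[
\phi r_1\phi=\Psi+\frac{k\pi'}{1+u_1+u_2}\,(\Psi-\phi^2).
\]
The fraction is symmetric, so it commutes with $r_1$. Since $\zeta$ is not a
square in $\mu_\ell$, we have $\pi'\pi_1=0$, and so $\pi'r_1=\pi's_1$. Therefore
\[
[\phi r_1\phi,r_1]=k\pi'\,\frac{s_1(\phi^2)-\phi^2}{1+u_1+u_2}\,r_1=k\pi't_2^mr_1.
\]
The last step uses that $t_1^m=-t_2^m$ and $d(t_1)=-d(t_2)$ on the support of $\pi'$.

By Theorem \ref{th:pres}, the $r_i$ satisfy the braid relations and commute
past $\sU$ modulo shorter words, and $r_i^2\in\sU$. So the $r_w$ span $\sH$ on
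either side. The operator $r_w$ is $w$ times a unit of the total fraction ring
$\Frac\sU$, plus terms involving shorter elements of $\hW$. So these operators
are linearly independent over $\sU$.
\end{proof}

We recall the definition of a principal Galois order in Section \ref{sec:Galois}.

\begin{corollary}
For $G=Q\wr S_n$ and every $c$, the algebra $A$ is a principal Galois order over
$\Gamma=\C[u]^{\bar G}$ in $(\C(u)*\ell\Z^n)^{\bar G}$.
\end{corollary}

\begin{proof}
Let $K=\Frac\Gamma$. On the component $t_1=\dots=t_n=1$, we have
$r_i-1=(q_i/\beta_i-1)(1-s_i)$ for $i\ge 1$. So $e\sU=\Gamma$ and
$e\Frac\sU=K$. In particular, $A$ acts faithfully on $K$ and preserves $\Gamma$.
By triangularity, $K\sH=\sH K=\Frac\sU*\hW$. The stabilizer in $\hW$ of the
above component is $\ell\Z^n\rtimes\bar G$. Hence $KA=AK=e(\Frac\sU*\hW)e$ is the
algebra of all operators $\sum_{\la\in\ell\Z^n}f_\la\cdot\la$ that preserve $K$.
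These are the $\bar G$-invariant ones.
\end{proof}

\section{Weighted KLR algebras}\label{sec:KLR}

We keep $G=Q\wr S_n$. A {\bf weight} is a point
$\varpi=(\mathbf a,\mathbf z)\in\C^n\times\mu_\ell^n$ of $\Spec\sU$. A
{\bf Dunkl--Opdam module} is an $\sH$-module which is a direct sum of finite
dimensional generalized weight spaces.

Let $\kappa_i$ be the coefficient of $s_i$ in $r_i$, so that $\kappa_0=\rho$ and
$\kappa_i=\chi_i-q_i/\beta_i$ for $i\geq 1$. For fixed $\mathbf z$, this is a
nonzero rational function of $\beta_i$. Let $o_i(\varpi)\in\{-1,0,1\}$ be its
order of vanishing at $\beta_i(\varpi)$. Let $P_\varpi$ be the ring $\C[u]$,
graded so that the {\bf dots} $u_i-a_i$ have degree $2$.

\begin{definition}
Let $\mathsf R$ be the graded linear category whose objects are the weights,
and whose morphisms are the operators between the $P_\varpi$ generated by the
dots and the maps $\psi_i\colon P_{s_i\varpi}\to P_\varpi$, for $0\le i\le n$, given by
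\[
\psi_i=\begin{cases}
s_i& o_i(\varpi)=0,\\
(\beta_i-\beta_i(\varpi))\,s_i& o_i(\varpi)=1,\\
\beta_i^{-1}(1-s_i)& o_i(\varpi)=-1.
\end{cases}
\]
\end{definition}

In the last case $s_i\varpi=\varpi$. In all cases $\psi_i$ has degree $2o_i(\varpi)$.

For $0<i<n$ and $k\ne0$, the last two cases occur when $z_i=z_{i+1}$ and
$a_i-a_{i+1}$ equals $k$ or $0$, respectively. They are the ghost crossing and
the strand crossing of \cite{Web}, and $\psi_0$ plays the role of a red
crossing. The generator $\psi_n$ reflects a strand, as in the orientifold KLR
algebras of \cite{VV,SSX}. The proof below adapts the one in \cite{Web}.

\begin{theorem}
Taking weight spaces gives an equivalence from Dunkl--Opdam modules to
representations of $\mathsf R$ which are finite dimensional at each object and
on which the dots act nilpotently.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:poly}, each bimodule $\sU a\sU$ is finitely generated
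on both sides. So by \cite[Th.~17]{DFO}, the $\sU$-locally finite modules are
the discrete representations of the category with morphism spaces
\[
\mathcal H(\varpi',\varpi)=\varprojlim\sH/(\mathfrak m_\varpi^N\sH+\sH\mathfrak m_{\varpi'}^N).
\]
The completion $\widehat P_\varpi$ of $P_\varpi$ is also the completion of $\sU$
at $\varpi$. The module $\widehat P_\varpi\otimes_\sU\sH$ embeds in
$\bigoplus_{w\in\hW}\Frac(\widehat P_\varpi)\,w$, and it splits under the right
action of $\sU$ according to the weight $\varpi'=w^{-1}\varpi$. Stabilizers in
$\hW$ are finite, so by triangularity each summand is finitely generated over
$\widehat P_\varpi$. The summands are therefore the spaces
$\mathcal H(\varpi',\varpi)$. It follows that $\mathcal H$ is generated by the
rings $\widehat P_\varpi$ and the components of the $r_i$.

If $s_i\varpi\neq\varpi$, the components of $r_i$ with target $\varpi$ are an
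element of $\widehat P_\varpi$ and $\kappa_is_i$, which is a unit times $\psi_i$.
If $s_i\varpi=\varpi$, then $i\geq1$, and there are two cases. If
$q_i(\mathbf z)=0$, then $r_i=\chi_i\psi_i$. Otherwise
$r_i=\chi_i+(q_i-\chi_i\beta_i)\psi_i$, and $q_i-\chi_i\beta_i$ is a unit.

Hence $\mathcal H(\varpi',\varpi)=\widehat P_\varpi\cdot\mathsf R(\varpi',\varpi)$.
By flatness, this equals
$\widehat P_\varpi\otimes_{P_\varpi}\mathsf R(\varpi',\varpi)$. So the graded
module $\mathsf R(\varpi',\varpi)$ is finitely generated, and $\mathcal H$ is the
completion of $\mathsf R$ with respect to its grading. The theorem follows.
\end{proof}

\section{Positive characteristic}\label{sec:p}

From now on, $G\neq1$ is any irreducible symplectic reflection group.

The finitely many data in each argument below are defined over a finitely
generated ring $R\subset\C$. By Cassels \cite{Cas}, for infinitely many primes
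$p$ there is an embedding $R\subset\Z_p$ sending a given finite set of nonzero
elements to units. We can thus fix a sequence of embeddings, with $p\to\infty$,
along which each nonzero element of $R$ is eventually a unit. The phrase
``$p\gg0$'' refers to this sequence, and a bar denotes reduction modulo $p$.

\subsection{The center}
The center $Z$ of $\bar A$ has the Poisson bracket
$\{z,z'\}=p^{-1}[\tilde z,\tilde z']\bmod p$, where tildes denote lifts to
$A_{\Z_p}$. Let $\fc$ be the space of parameters, and let $\mathbf A$ be the
spherical algebra over $\C[\fc]$. We use two known results.

\begin{enumerate}
\item[(E)] (Etingof \cite[Appendix]{BFG}; see also \cite{BC}.) Over an
algebraically closed field $\Bbbk$ of characteristic $p\nmid2|G|$, and for every
parameter, the center of the spherical algebra has associated graded
$(\Bbbk[V]^G)^p$. In particular, $\bar A$ is finite of rank $p^{2n}$ over $Z$.
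\item[(L)] (Losev \cite[\S\S2.2--2.4, 3.2]{Los}.) Filter $\mathbf A$ with
$\fc^*$ in degree $2$. For each $\psi$ in a suitable basis of $\fc$, there is a
filtered $\mathbf A$-bimodule $B$, with filtration bounded below, such that
$[f,b]=f(\psi)b$ for $f\in\fc^*$, the two actions of $\gr\mathbf A$ on $\gr B$
agree, and $\gr B$ is finitely generated and torsion free of rank one.
\end{enumerate}
The bimodules in (L) are the translation bimodules, that is, the global
sections of the quantizations of sufficiently ample line bundles on the
universal deformation of a $\mathbb Q$-factorial terminalization of $V/G$.

\begin{proposition}\label{prop:center}
For $p\gg0$, there is an isomorphism $Z\cong\F_p[V]^G$ which sends the bracket
to minus the standard one, and sends elements of degree $\le kp$ to polynomials
of degree $\le k$.
\end{proposition}

\begin{proof}
For $b\in\fc(\F_p)$, write $\bar A_b$ for the specialization of
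$\bar{\mathbf A}$, and $Z_b$ for its center. The claim holds for $b=0$, since
$[x^p,y^p]\equiv-p\pmod{p^2}$ in the Weyl algebra. The reduction of $c$ is an
integer combination of the vectors $\psi$ in (L). So it suffices to find, for
each $b$ and $\psi$, a filtered Poisson isomorphism $Z_b\cong Z_{b+\psi}$.

Let $\mathbf Z$ be the center of $\bar{\mathbf A}$, and for the moment put
$\fc^*$ in degree $0$. Each filtered piece of $\mathbf Z$ is the kernel of a map
of finite free $\F_p[\fc]$-modules, given by commutators with generators. By
(E), this map has constant rank. Hence
$\gr\mathbf Z=\F_p[\fc]\otimes(\F_p[V]^G)^p$. So $\mathbf Z$ is normal,
$\bar{\mathbf A}$ is finite over it, and its specialization at $b$ is $Z_b$.

By generic flatness, the properties in (L) persist for $\bar B$, and $B$ has a
flat model over $\Z_p$. So $\bar B$ is finitely generated and torsion free of
rank one on both sides. It therefore determines an automorphism $\theta$ of
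$\Frac\mathbf Z$ with $vz=\theta(z)v$ for $v\in\bar B$. If $z\in\mathbf Z$, then
$\theta(z)$ preserves a finite faithful $\mathbf Z$-module, so it lies in
$\mathbf Z$ by normality. By symmetry, $\theta$ is an automorphism of $\mathbf Z$.
It induces isomorphisms $Z_b\to Z_{b+\psi}$.

For $z\in\mathbf Z$, the operator $v\mapsto v\tilde z-\widetilde{\theta(z)}v$ on
$B_{\Z_p}$ is divisible by $p$. The commutator of two such operators thus
vanishes modulo $p^2$. This says that $v\{z,z'\}=\{\theta z,\theta z'\}v$ in
$\bar B$. So $\theta$ is Poisson, as are its specializations.

Finally, specialize $\bar B$ to an $(\bar A_{b+\psi},\bar A_b)$-bimodule
$\bar B_b$. It has full support over $Z_{b+\psi}$, so there is a map of left
modules $\eta\colon\bar B_b\to\bar A_{b+\psi}$ and an element $v$ with
$\eta(v)\ne0$. Since $\gr\bar B_b$ is finitely generated, $\eta$ raises degrees
by a bounded amount. From $\theta(z)^k\eta(v)=\eta(vz^k)$ we get
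$k\deg\theta(z)\le k\deg z+O(1)$. Hence $\deg\theta(z)\le\deg z$, and the reverse
inequality follows by symmetry.
\end{proof}

\subsection{The classical limit}

\begin{lemma}\label{lem:inj}
Let $\Gamma\subset A$ be isomorphic to the invariants of a finite group acting
on a polynomial ring. Then $\bar\Gamma\to\bar A$ is injective for $p\gg0$.
\end{lemma}

\begin{proof}
Let $d=\dim\Gamma$. The leading exponents of the symbols of elements of $\Gamma$
form a semigroup in $\Z^{2n}$. It has at least $Ck^d$ elements of degree $\le k$,
for some $C>0$, so it contains $d$ linearly independent vectors. The
corresponding elements of $\Gamma$ remain algebraically independent in $\bar A$.
As $\bar\Gamma$ is a domain of dimension $d$, the kernel is zero.
\end{proof}

\begin{proposition}\label{prop:classical}
Suppose that $A$ has a Dunkl--Opdam subalgebra $\Gamma\cong\C[\ft]^W$, and put
$L=\C(\ft)$. Then $\C[V]^G$ has a Poisson commutative subalgebra
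$\Gamma_0\cong\C[\ft]^W$ such that
\[
X:=L\otimes_{\Gamma_0}\C[V]^G=\bigoplus_{\mu\in M}X_\mu,\qquad X_0=L,
\]
where $\{f,z\}=(\partial_\mu f)z$ for $f\in\Gamma_0$ and $z\in X_\mu$.
\end{proposition}

\begin{proof}
Let $\fo$ be the localization of $\Z_p[\ft]$ at the prime $(p)$, and put
$N=\fo\otimes_{\Gamma_{\Z_p}}A_{\Z_p}$. This module is torsion free, and
$\bar A\subset N/pN$ by Lemma \ref{lem:inj}. Definition \ref{def:DO} gives
\[
N[1/p]=\bigoplus_{\la\in M}N_\la,
\]
where $\gamma\in\Gamma$ acts on $N_\la$ from the right by $\gamma(x+\la)$.
Maximal commutativity gives $N\cap N_0=\fo$. Weights add under multiplication,
so elements of degree $\le k$ involve only weights with $|\la|\le Ck$. Here
$|\cdot|$ is a $W$-invariant norm, and $C$ is independent of $p$.

We use the following consequence of the Chinese remainder theorem.
\begin{itemize}
\item[$(*)$] Suppose a family of $\fo$-linear operators on $N$ acts by scalars
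on each $N_\la$. Group the weights according to these scalars modulo $p$. Then
the components of an element of $N$ along these groups lie in $N$.
\end{itemize}
For the right action of $\Gamma$, the groups are the cosets of $pM$.

Let $\wp(x)=(x_i^p-x_i)_i$, in coordinates given by a basis of $M$. Over $\F_p$,
this map is $W$-equivariant and is the quotient by translations by $M/pM$. Let
$\Gamma_0\subset\bar\Gamma$ consist of the functions $f\circ\wp$ with
$f\in\F_p[\ft]^W$. Fix generators of $A$. For $p\gg0$ their weights are distinct
modulo $p$, so by $(*)$ their weight components lie in $N$; these components
are nonzero modulo $p$. The weights span $\ft$, since otherwise $\Gamma$ would
contain a nonconstant central element. So they span $M/pM$. It follows that
\begin{equation}\label{eq:central}
\Gamma_0\subset Z,\qquad\Frac\bar\Gamma\cap\Frac Z=\Frac\Gamma_0 .
\end{equation}

Now fix $k$, and let $z\in Z$ have degree $\le kp$. Choose a lift of the same
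degree. Its components along the nonzero cosets of $pM$ vanish modulo $p$,
because $z$ commutes with $\bar\Gamma$. So $z$ has a lift in $N$ involving only
weights $p\mu$ with $|\mu|\le Ck$.

If $\gamma\in\Gamma_{\Z_p}$ lifts $f\circ\wp$, then $p^{-1}\operatorname{ad}\gamma$
preserves $N$. It acts on $N_{p\mu}$ by
\[
\frac{\gamma(x)-\gamma(x+p\mu)}p\equiv(\partial_\mu f)\circ\wp\pmod p .
\]
When $p$ is large compared with $k$, these scalars distinguish the $\mu$ with
$|\mu|\le Ck$. By $(*)$, we obtain $z=\sum z_\mu$ in $N/pN$, where $z_\mu$ is an
eigenvector with the above eigenvalues and $z_0\in\F_p(\ft)$.

Identify $\Gamma_0$ with $\F_p[\ft]^W$ through $\wp$, and fix generators $f_i$ of
$\mathbb Q[\ft]^W$. We have shown:
\begin{enumerate}
\item If a polynomial $\Phi$ over $\Gamma_0$ vanishes at the points
$(\partial_\mu f_i)_i$ for all $|\mu|\le Ck$, then the operator
$\Phi(\{f_i,\cdot\})$ kills $z$.
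\item If $z$ Poisson commutes with $\Gamma_0$, then $z=z_0$. So
$z\in\Frac\Gamma_0$ by \eqref{eq:central}, and $z$ is constant on the general
fiber of $\Spec Z\to\ft/W$.
\end{enumerate}

The elements $f_i\circ\wp$ have degree $O(p)$ in $\bar A$. By Proposition
\ref{prop:center}, they become polynomials in $\F_p[V]^G$ of degree bounded
independently of $p$. A nonprincipal ultraproduct of the fields
$\overline{\F}_p$ along our sequence is isomorphic to $\C$ as an $R$-algebra. So
these polynomials define a map $V/G\to\ft/W$ over $\C$.

For polynomials of bounded degree, dominance, Poisson commutativity, (1) for a
fixed $\Phi$ over $\mathbb Q[\ft]^W$, and constancy on the general fiber are
first-order conditions. So they pass to the ultraproduct. Then (1) gives the
decomposition of $X$; the sign in Proposition \ref{prop:center} only replaces
$\mu$ by $-\mu$. In characteristic $0$, a function which is constant on the
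general fiber lies in $\Frac\Gamma_0$. So (2) gives $X_0=L$.
\end{proof}

\section{The classification}\label{sec:class}

We now work over $\C$, and assume the conclusion of Proposition
\ref{prop:classical}. Let $I_1,\dots,I_n$ be linear coordinates on $\ft$. The
Poisson bracket extends uniquely to finite extensions of $\C(V)^G$. We say that
$z$ has weight $\mu$ if $\{I_k,z\}=I_k(\mu)z$ for all $k$.

The algebra $X$ is \'etale over a localization of $\C[V]^G$, so it is normal. Its
idempotents have weight $0$, so it is a domain. The Hamiltonian vector fields of
the $I_k$ span the $L$-derivations of $F=\Frac X$. So the elements of weight $0$
in $F$ are those algebraic over $L$. By normality, they lie in $X_0=L$. Hence
$\dim_LX_\mu\le1$, and inverting homogeneous generators of $X$ gives the
coordinate ring of a split torus $\mathbb T$ of rank $n$ over $L$.

Put $E=\C(V)$, and let $\tilde E$ be a compositum of $E$ and $F$ over $E^G$. The
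group $\tilde G=\Gal(\tilde E/E^G)\subset G\times W$ surjects onto both factors.
Put
\[
G_0=\tilde G\cap G=\Gal(\tilde E/F),\qquad W_0=\tilde G\cap W=\Gal(\tilde E/E).
\]
Then $G/G_0\cong W/W_0$.

We consider pairs $(s,\nu)$, where $s\in G$ and $\nu$ is a valuation of
$\tilde E$, of the following two kinds.
\begin{enumerate}
\item[(a)] We have $s=1$, and $\nu$ extends the order along a prime divisor of $V$.
\item[(b)] The element $s$ is a symplectic reflection of order $m$, and $\nu$
extends a monomial valuation in eigencoordinates of $s$. This valuation takes
the values $1/m$ and $1-1/m$ on the two coordinates moved by $s$, and $0$ on the others.
\end{enumerate}
In both cases, $\nu$ has value group $\Z$ on $E^{\langle s\rangle}$. Let its value
group on $\tilde E$ be $\frac1b\Z$. The inertia group of $\nu$ over
$E^{\langle s\rangle}$ is then cyclic of order $b$, and maps onto $\langle s\rangle$.
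Let $g$ be a generator, and let $w$ be its image in $W$. Since $\C[\ft]$ is
integral over $\Gamma_0$, we have $\nu\geq0$ on $\C[\ft]$.

The next lemma is a variant of the comparison between discrepancy and age in \cite{IR}.

\begin{lemma}\label{lem:val}
Let $f_1,\dots,f_n\in\C[\ft]$ have Jacobian determinant $J$ with $\nu(J)=0$. Then
$\sum\nu(f_k)\le1$, and the inequality is strict if $w\ne1$. Furthermore, $w$ is
trivial or a reflection.
\end{lemma}

\begin{proof}
In both cases, $\nu$ has log discrepancy $1$ on $V$. That is, $\omega^n$ is a
function of valuation $1$ times a generator of the top forms with at most a
simple pole along $\nu$. In characteristic $0$, such a generator remains one in
any finite extension. Hence, for all $h_i\in\tilde E^\times$,
\begin{equation}\label{eq:log}
\nu\big(\dlog h_1\wedge\dots\wedge\dlog h_{2n}\,/\,\omega^n\big)\geq-1 .
\end{equation}

Let $z_1,\dots,z_n\in F^\times$ have linearly independent weights. The matrix of
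Poisson brackets of the functions $I_k,\log z_k$ has nonzero constant Pfaffian. So
\[
dI_1\wedge\dots\wedge dI_n\wedge\dlog z_1\wedge\dots\wedge\dlog z_n\in\C^\times\omega^n .
\]
Applying \eqref{eq:log} to $f_1,\dots,f_n,z_1,\dots,z_n$ gives $\sum\nu(f_k)\le1$.

Suppose $w\ne1$. Choose $z\in F^\times$ whose weight is not fixed by $w$, and take
$z_1=(g(z)/z)^b$. This element has nonzero weight, and $\nu(z_1-1)>0$ because $g$
lies in the inertia group. Using $z_1-1$ in place of $z_1$ in \eqref{eq:log} gives
\[
\sum\nu(f_k)+\nu(z_1-1)\le1,
\]
which proves strictness.

Finally, $g$ multiplies the leading term of a uniformizer by a primitive $b$th
root of unity $\eta$. Let the $f_k$ be linear eigencoordinates of $w$, with
eigenvalues $\eta^{a_k}$, where $0\le a_k<b$. Then $b\nu(f_k)\equiv a_k\pmod b$, so
$\nu(f_k)\ge a_k/b$. Since $w$ preserves a lattice, its eigenvalues are closed under
inversion. Hence $\frac12\operatorname{rk}(w-1)=\sum a_k/b<1$.
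\end{proof}

\begin{lemma}\label{lem:abelian}
The group $G_0$ is abelian. Every element of $\C[V]$ is a sum of weight vectors
in $\tilde E$, with weights in $\mathbb Q\otimes M$.
\end{lemma}

\begin{proof}
Let $L'$ be the algebraic closure of $L$ in $\tilde E$. Its $G_0$-invariants are
$L$, so $L'/L$ is Galois. We first show that $L'=L$.

Let $f\in\C[\ft]$ be irreducible. The product of its $W$-translates is a
nonconstant polynomial on $V$, and so vanishes on a divisor. Thus there is a
valuation $\nu$ of kind (a) with $\nu(f)>0$. Its inertia group lies in $W_0$. So by
Lemma \ref{lem:val}, either $b=1$, or $b=2$ and $w\neq1$.

Let the center of $\nu$ in $\ft$ have codimension $q\ge1$. Choose polynomials
$f_1,\dots,f_n$ which are \'etale coordinates at its generic point, with the first
$q$ of them defining it there. In either case, Lemma \ref{lem:val} gives
$\sum\nu(f_k)\le1/b$. Hence $q=1$ and $\nu(f)=1/b$. So $\nu$ has the same value
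group on $L$ as on $\tilde E$, and $L'/L$ is unramified along $f=0$. By purity of the
branch locus and the simple connectivity of $\ft$, we get $L'=L$.

The map $V\to V/G$ is \'etale in codimension one. So by purity, the normalization
of $\mathbb T$ in $\tilde E$ is an \'etale cover with group $G_0$. It is geometrically
connected, since $L'=L$. Over an algebraic closure of $L$, it is therefore an
isogeny of tori. Its coordinate ring contains $\C[V]$, so both claims follow.
\end{proof}

\begin{theorem}\label{th:converse}
If $A$ has a Dunkl--Opdam subalgebra, then $G$ is monomial.
\end{theorem}

\begin{proof}
First suppose that $W_0=1$. Then $\tilde E=E$, so the $I_k$ lie in $\C[V]$, and $G$
preserves their span. By Lemma \ref{lem:abelian}, their Hamiltonian vector fields
integrate to a faithful action on $V$ of a torus $T$ of rank $n$, normalized by $G$.
At a fixed point, $T$ acts on the tangent space as a maximal torus of the
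symplectic group. So the fixed points are isolated. Their number is the Euler
characteristic of $V$, which is $1$. The unique fixed point is fixed by $G$, and its
tangent space is $V$ as a symplectic $G$-module. So $G$ is monomial.

Now suppose that $W_0\ne1$. Since $V$ is simply connected, $W_0$ is generated by
inertia groups of kind (a), and hence by reflections. Let $\mathcal S$ be the set of
reflections $w\in W$ such that either $w\in W_0$, or $(s,w)\in\tilde G$ for some
symplectic reflection $s$. The group $\tilde G$ is generated by $W_0$ and the inertia
groups of kind (b). So by Lemma \ref{lem:val}, $\mathcal S$ generates $W$, and $W$ is a
finite Coxeter group of rank at most $n$.

In such a group, a generating set of reflections meets every conjugacy class of
reflections. As $\mathcal S$ is closed under conjugation, it contains every
reflection. The normal subgroup $W_0$ contains a reflection, and hence a simple
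reflection. Lifting the simple reflections outside $W_0$, we find that $G=G_0G'$,
where $G'$ is generated by at most $n-1$ symplectic reflections.

Such a group $G'$ fixes a nonzero vector $v\in V$. Write $v=\sum v_\chi$ as a sum of
nonzero eigenvectors for distinct characters of $G_0$. Then $G'$ permutes the
$v_\chi$, so $G$ permutes the lines $\C v_\chi$. Let $U$ be their span.

If $U=V$, these lines are the eigenspaces of $G_0$. The form $\omega$ pairs them off,
so $G$ is monomial. If $U\ne V$, note that every proper submodule of $V$ is
isotropic, since a $G$-stable complement to its radical is symplectic. Applying this
to $U$ and $U^\perp$ shows that $U$ is Lagrangian. It has a $G$-stable Lagrangian
complement, and the $v_\chi$ together with their dual basis show that $G$ is monomial.
\end{proof}

\section{Galois orders and Coulomb branches}\label{sec:Galois}

We recall the setting of \cite{FO,Har}. Let $\Lambda$ be a finitely generated normal
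domain over $\C$ with fraction field $L$, and let $W\subset\operatorname{Aut}\Lambda$
be finite. Put $\Gamma=\Lambda^W$ and $K=L^W$. Let $\cM\subset\operatorname{Aut}\Lambda$
be a monoid normalized by $W$, whose elements have distinct restrictions to $K$.

A {\bf Galois ring} is an algebra $A$ with $\Gamma\subset A\subset\cK=(L*\cM)^W$ and
$KA=AK=\cK$. It is a {\bf principal Galois order} if its action on $K$ preserves
$\Gamma$. Principal Galois orders belong to the wider class of Galois orders. All we
use about a Galois order is that it is a Galois ring in which $\Gamma$ is maximal
commutative \cite{FO,Har}.

\begin{theorem}\label{th:Galois}
If $A=e\sH e$ is a Galois order over $\Gamma$, then $\Gamma$ is a Dunkl--Opdam subalgebra.
\end{theorem}

\begin{proof}
By Galois descent, $L\otimes_\Gamma A=L*\cM$. The monoid $\cM$ is generated by the
supports of finitely many generators of $A$. The ring $L*\cM$ is finite on each side
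over the localization $\cK$ of $A$, so it is Noetherian. Hence $\cM$ satisfies both
Ore conditions. Let $\cG$ be the group generated by $\cM$ and $W$. Every finite subset
of $\cG$ has a left translate inside $\cM W$.

\smallskip\noindent{\it Step 1: $\cG$ is virtually unipotent.}
The degree on $A$ extends to $\Frac A$, where $\deg[a,a']<\deg a+\deg a'$. Its
restriction to $K$ is minus a valuation. Let $\deg_\nu$ run over the extensions of
this restriction to $L$; they are permuted transitively by $W$. Put
\[
\cG_\nu=\{h\in\cG\mid\deg_\nu(hf-f)<\deg_\nu f\text{ for all }f\in L^\times\}.
\]

Let $m\in\cM$. The bimodule $\cK$ contains a copy of the field $K\cdot m(K)$, on which
$\operatorname{ad}\gamma$ acts by $\gamma-m(\gamma)$. Complete this copy with respect to
$\deg$. The result is a nonzero module over $\widehat K\otimes_K(K\cdot m(K))$, which is
a product of completions of $K\cdot m(K)$. Choose a factor that acts nontrivially.
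Since eigenvalues are bounded by the operator norm, we obtain an extension $\nu$ with
\[
\deg_\nu(m(\gamma)-\gamma)<\deg\gamma\qquad\text{for all }\gamma\in K^\times.
\]
So $m$ induces an isomorphism $\gr_{\nu'}L\to\gr_\nu L$ over $\gr K$, for some extension
$\nu'$. For fixed $\nu$, there are at most $\sum_{\nu'}[\gr_{\nu'}L:\gr K]\le|W|$ such
isomorphisms. In characteristic $0$, distinct elements of $W$ induce distinct ones.
Hence $m\in\cG_\nu W$.

Now fix $\nu$, and let $Y$ be the image of $W$ in $\cG/\cG_\nu$. We have shown that
$\cM W\subset W\cG_\nu W$, that is, $gY$ meets $Y$ for all $g\in\cM W$. If $\cG/\cG_\nu$
were infinite, Neumann's separation lemma \cite{Neu} would give $|Y|+1$ pairwise
disjoint translates $g_iY$. After a common left translation, all $g_i$ lie in $\cM W$,
so all these translates meet $Y$. This is impossible. So the normal core $\cG^\circ$ of
$\cG_\nu$ has finite index in $\cG$, and it lies in every $\cG_{\nu'}$.

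The function $\max_\nu\deg_\nu$ defines a filtration of $\Lambda$. Its pieces are finite
dimensional, as one sees by taking traces against a $K$-basis of $L$ contained in
$\Lambda$. The group $\cG^\circ$ acts unipotently on each piece. So it is finitely
generated, nilpotent and torsion free, and it is Zariski dense in a unipotent group
$\mathbb U$ acting faithfully on $\Spec\Lambda$.

The ring $\Lambda^\cG$ is central in $A$, so it equals $\C$. Hence $\Lambda^{\mathbb U}=\C$.
For a unipotent group acting on an affine variety, rational invariants are fractions of
regular invariants, and orbits are closed. So $\mathbb U$ acts transitively, and
$\Lambda$ is a polynomial ring, say in $d$ variables.

\smallskip\noindent{\it Step 2: $\mathbb U$ is abelian.}
Reduce modulo $p\gg0$, and let $\fo$ be the localization of $\Lambda_{\Z_p}$ at $(p)$. By
the principle $(*)$ from the proof of Proposition \ref{prop:classical}, the module
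$\fo A_{\Z_p}$ contains the generators of $\cM$. So it equals $\fo*\cM$. With Lemma
\ref{lem:inj}, this gives
\[
\bar A\subset\bar L\otimes_{\bar\Gamma}\bar A=\bar L*\cM .
\]
The group $\cG$ acts locally finitely, so it acts on $\bar\Lambda$ through a finite
group. Its invariants there are central in $\bar A$. Thus
$\bar K\otimes_{\bar\Gamma}\bar A$ is a central localization of $\bar A$, and
$\bar L*\cM$ is a finite free right module over it. Consequently, $\bar L*\cM$ embeds in
a matrix algebra over $\Frac Z$. So does its localization $\bar L*\cM'$, where $\cM'$ is
the group generated by $\cM$.

The group $M_1=\cM'\cap\cG^\circ$ has finite index in $\cG$, so it is dense in
$\mathbb U$. If it were not abelian, it would contain two elements whose commutator $q$
has infinite order and commutes with both. Taking determinants on the generalized
eigenspaces of $q$ shows that its eigenvalues are roots of unity. In characteristic $p$,
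this forces $q$ to have finite order. So $M_1$ and $\mathbb U$ are abelian.

\smallskip\noindent{\it Step 3: the ranks.}
We can now identify $\Spec\Lambda$ with a vector space $\ft$ of dimension $d$, on which
$\mathbb U$ acts as the full group of translations. The group $M_1$ has rank $r\geq d$.
The subgroup $M_2\subset M_1$ acting trivially modulo $p$ has index at most $p^d$.

The commutative domain $\bar L[M_2]$ has transcendence degree $d+r$, and it embeds in a
matrix algebra over $\Frac Z$. So $d+r\le2n$. On the other hand, $\bar L*\cM'$ is free of
rank $O(p^d)$ over $\bar L[M_2]$. So $\bar A$ embeds in matrices of size $O(p^d)$ over a
commutative ring. By (E), $\bar A$ has PI degree $p^n$. Hence $d\geq n$, and so $d=r=n$.

The translations in $\cG$ therefore form a lattice $M$ of rank $n$ with
$\ft=\C\otimes M$. The group $\cG$ normalizes $\mathbb U$, so it acts by affine maps, whose
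linear parts have finite order. Each $\cG_\nu$ acts unipotently on affine functions, so it
lies in $M$. By Step 1, $\cM\subset MW$. Placing the origin at a fixed point of $W$, we
obtain the conditions of Definition \ref{def:DO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Combine Theorems \ref{th:exist}, \ref{th:converse} and \ref{th:Galois}. The quantized
Coulomb branches of Braverman, Finkelberg and Nakajima, with $\hbar=1$ and numerical flavor
parameters, are principal Galois orders by \cite[Prop.~4.2]{WebGT}.
\end{proof}

\begin{corollary}\label{cor:list}
For every $c$, the algebra $A$ has no Dunkl--Opdam subalgebra, and is neither a Galois
order nor a quantized Coulomb branch, in the following cases:
\begin{enumerate}
\item $G=G_1\wr S_n$, where $n\geq1$ and $G_1\subset SL_2$ has type $E_6$, $E_7$ or $E_8$;
\item $V=\mathfrak h\oplus\mathfrak h^*$, where $\mathfrak h$ is the reflection
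representation of one of the Shephard--Todd groups $G_4,\dots,G_{37}$, or of $S_{n+1}$
with $n\geq4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $G$ is monomial, and use the notation of Section \ref{sec:pres}. A subgroup of
order greater than $2$ that fixes a subspace of codimension $2$ pointwise acts on a single
plane $V_i$. So it is cyclic or binary dihedral. This excludes (1).

The groups in (2) are primitive on $\mathfrak h$, so $D$ acts on $\mathfrak h$ by scalars.
If $n=2$, then $G/D$ is a $2$-group, while $G/Z(G)$ is $A_4$, $S_4$ or $A_5$. So $n\ge3$.
The group $\bar G$ is generated by reflections and is transitive on the planes. Hence it
is conjugate to $S_n$ or contains the Weyl group of type $D_n$.

In the first case, $V$ has a monomial Lagrangian submodule, contradicting primitivity. In
the second, every reflection of $\bar G$ is conjugate to the image of a symplectic
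reflection. So we can lift the reflections in $\ep_1\pm\ep_2$ to symplectic reflections
$s,s'$. Then $(ss')^2\in D$ acts by $-1$ on $V_1\oplus V_2$ and by $1$ on $V_3$. So it is
not scalar on $\mathfrak h$, a contradiction.
\end{proof}

\begin{remark}
The group $S_{n+1}$ is monomial on $\C^{n+1}\oplus\C^{n+1}$. So for $n\geq4$, the spherical
Cherednik algebra of type $A_n$ has no Dunkl--Opdam subalgebra, although its tensor product
with the first Weyl algebra has one. The reducible case therefore cannot be decided one
factor at a time.
\end{remark}

\end{document}
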